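\documentclass[10pt]{article}

\usepackage{amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{Gaussian eigenvector statistics for complex non-Hermitian matrices from approximate rotation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
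We give a short proof of a theorem of Dubova, Yang, Yau and Yin: for a complex i.i.d.\ matrix, bounded rank projections of left and right eigenvectors at mesoscopically separated bulk eigenvalues are asymptotically independent Gaussians. We show that the law of these projections is almost unchanged when the test vectors are rotated, and then rotate them at random. The only inputs from random matrix theory are the local law for a single resolvent and a polynomial lower bound on the least singular value.
\end{abstract}

\tableofcontents

\section{Introduction}
An eigenvector of a rotation invariant random matrix is uniform on the sphere, so its projections on fixed directions are asymptotically Gaussian. Wigner matrices lack this invariance, but the conclusion is still true. It was proved under moment matching conditions in \cite{KY13}, and in general by dynamical methods in \cite{BY17,MY22}; see \cite{BL26} for quantitative results.

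For non-Hermitian matrices with i.i.d.\ entries, delocalization was proved in \cite{RV15,AEK18}. Dubova, Yang, Yau and Yin \cite{DYYY} proved joint Gaussianity of several left and right eigenvectors. Independently, Osman \cite{O24} proved Gaussianity of one right eigenvector, for real as well as complex matrices. Both proofs first treat a matrix with a small Gaussian component, using the partial Schur decomposition and supersymmetric integrals of Maltsev and Osman \cite{MO}. They then remove this component by moment matching. Both also quote multi-resolvent local laws.

Here we show that the argument by invariance works for the i.i.d.\ matrix itself. A bounded number of test vectors can be moved to any other position by a rotation $e^K$ with $K$ of bounded rank. We differentiate a smoothed eigenvector statistic along this rotation and integrate by parts. The second moment terms cancel exactly. The fourth moment terms are small because $K$ has bounded rank. Each third moment term is almost odd under a change of sign of one row and column, and Lindeberg's argument shows that this change is invisible. So the test vectors may be rotated by a Haar matrix, which supplies the Gaussians.

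The result is Theorem 1 of \cite{DYYY}, with a rate of convergence.

\begin{theorem}\label{theorem:main}
Fix $\epsilon,\tau>0$ and integers $m_R,m_L\ge0$, and put $m=m_R+m_L$. Suppose that the $N\times N$ matrix $A$ has i.i.d.\ complex entries with
\begin{equation}\label{eq:moments}
\E A_{ij}=0,\qquad \E|A_{ij}|^2=N^{-1},\qquad \E A_{ij}^2=\sigma N^{-1},\qquad \E|A_{ij}|^p\le C_pN^{-p/2}\quad(p\ge3),
\end{equation}
where $|\sigma|\le1-\tau$. Let the deterministic points $z_1^0,\dots,z_m^0$ satisfy $|z_j^0|<1-\tau$ and $|z_j^0-z_k^0|\ge N^{-1/2+\epsilon}$ for $j\ne k$. Let $T_1,\dots,T_m$ be deterministic matrices of bounded rank and norm. The points and the matrices may depend on $N$. Given eigenvalues $\lambda_1,\dots,\lambda_m$ of $A$, let $y_j$ be a unit eigenvector for $\lambda_j$, right if $j\le m_R$ and left otherwise. There is $c>0$ such that, for every $F\in C_c^\infty(\C^m\times\R^m)$,
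\begin{align*}
&\E\sum_{\lambda_1,\dots,\lambda_m}F\Big(\big(\sqrt N(\lambda_j-z_j^0)\big)_{j},\big(N\|T_jy_j\|^2\big)_{j}\Big)\\
&\qquad=\E\sum_{\lambda_1,\dots,\lambda_m}F\Big(\big(\sqrt N(\lambda_j-z_j^0)\big)_{j},\big(\|T_j\mathbf g_j\|^2\big)_{j}\Big)+O(N^{-c}).
\end{align*}
Here $\mathbf g_1,\dots,\mathbf g_m$ are standard Gaussian vectors in $\C^N$, independent of each other and of $A$.
\end{theorem}

Eigenvalues are counted with algebraic multiplicity, and any measurable choice of eigenvectors is allowed. The statement differs in form from the one printed in \cite{DYYY} in three ways.
\begin{enumerate}
\item We display the sum over eigenvalues and the factor $N$. Both appear in Section 7 of \cite{DYYY}, where the theorem is proved.
\item The limit called $Z_j^2$ there is written as $\|T_j\mathbf g_j\|^2$. Its moment generating function $\det(1-qT_j^*T_j)^{-1}$ is the one given by Theorem 2 of \cite{DYYY}, and the Ginibre case allows no other limit. In rank one it is the squared modulus of a complex Gaussian of variance $\|T_j\|_F^2$.
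\item The condition on $\sigma$ spells out the word ``complex''. If the law of $\sqrt NA_{ij}$ is fixed, it excludes only scalar multiples of real matrices. For those the conclusion is false, since conjugate eigenvalues of a real matrix have conjugate eigenvectors. We do not need the customary assumption $\sigma=0$.
\end{enumerate}

Section \ref{sec:reg} defines the smoothed statistic and states the steps of the proof. Section \ref{sec:taylor} records two uses of Taylor's formula. The rotation argument, which is the main new step, is in Section \ref{sec:rot}. Section \ref{sec:smooth} justifies the smoothing, and Section \ref{sec:main} proves the theorem. Section \ref{sec:green} derives all the resolvent bounds we need from the single-resolvent local law. That law (Proposition \ref{prop:locallaw}) and the Tao--Vu bound \eqref{eq:TV} are the only random matrix results that we quote. There is no Gaussian divisible ensemble, Schur decomposition, supersymmetry or four moment matching. Nor do we use the universality of small singular values \cite{CL19}, which enters the level repulsion estimate of \cite{DYYY}.

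Several ingredients are borrowed. The observable $V_j$ below, its insertion into Girko's formula \cite{Girko}, and the reduction to a bound on the second singular value come from \cite{DYYY,O24}, following \cite{KY13}. We prove that bound by exposing one row, as in \cite{ESY10}. Infinitesimal rotations are a known tool in Stein's method \cite{Meckes}, and gains from an index that occurs an odd number of times are familiar in Green function comparison, see e.g.\ \cite{SX22}. For $\sigma=0$, stronger forms of the overlap bounds without transposes in Section \ref{sec:green} are in \cite{CEHS,CES24}. Our derivation is a stripped-down version of the self-improving scheme of \cite{CES21}, with absolute values of resolvents handled as in \cite{CES22}. For Hermitian matrices, other direct arguments based on integration by parts were found for edge eigenvectors in \cite{HHW} and for eigenvalues in \cite{BH26}.

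\subsection{Notation}
A matrix is \emph{admissible} if its entries are independent and satisfy \eqref{eq:moments}; they need not have the same law. We enlarge the $C_p$ so that Gaussian entries are allowed. We write $A^{ij,t}$ for $A$ with its $(i,j)$ entry multiplied by $t\in[0,1]$. An independent copy of $A$ is denoted by $\hat A$, and expectation over it by $\hat\E$. Set $\be_{ij}=\be_i\be_j^\tp$. The $k$-th real derivative of $f$ is the multilinear form $D^kf(A)[\cdot,\dots,\cdot]$, and $\nabla_{ij}$ is the gradient in $(\operatorname{Re}A_{ij},\operatorname{Im}A_{ij})$. A $2\times2$ matrix is identified with its tensor product with $I_N$, and $E_{ab}$, $a,b\in\{1,2\}$, are the matrix units.

We write $X\prec Y$ or $X=O_\prec(Y)$ if $\pp(|X|>N^\varepsilon Y)\le N^{-D}$ for all $\varepsilon,D>0$ and large $N$. Such bounds are uniform in all parameters, including the admissible law. The functions of resolvents that we meet are bounded, together with their derivatives, by powers of $N$. Hence $\prec$ bounds on them pass to expectations and, by a grid argument, hold simultaneously for all spectral parameters. We always take $|z|\le1-\tau/2$.

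\section{Regularized eigenvector statistics}\label{sec:reg}
Let $X=A-z$ have singular values $\xi_1^z\le\dots\le\xi_N^z$. For $\eta>0$ put
\[
H_z(\eta)=(X^*X+\eta^2)^{-1},\quad \tilde H_z(\eta)=(XX^*+\eta^2)^{-1},\quad
W=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\quad Z=\begin{pmatrix}0&z\\\bar z&0\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:G}
G=G_z(\eta):=(W-Z-\ii\eta)^{-1}=\begin{pmatrix}\ii\eta\tilde H&XH\\HX^*&\ii\eta H\end{pmatrix},\qquad \partial_zG=GE_{12}G,\quad\partial_{\bar z}G=GE_{21}G.
\end{equation}
The following bounds, proved in Section \ref{sec:green}, say that $G$ varies on the scale $N^{-1/2}$ in $z$ when $\eta$ is near $N^{-1}$.

\begin{prop}\label{prop:chain}
Let $A$ be admissible, $0\le\kappa\le1/12$ and $G=G_z(N^{-1-\kappa})$. For fixed $n\ge0$, deterministic unit vectors $\bx,\by$ and $B_1,\dots,B_n\in\{E_{12},E_{21}\}$,
\[
\bx^*GB_1G\cdots B_nG\by\prec N^{\kappa+n(1/2+\kappa)},\qquad \tr GE_{12}GE_{21}\prec N^{1+2\kappa}.
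\]
The same bounds hold for $A^{ij,t}$, simultaneously in $t$.
\end{prop}

Only $T_j^*T_j$ matters, so we may assume that each $T_j$ has a fixed number $d$ of rows. Stack these matrices into an $md\times N$ matrix $T$. All estimates will be uniform over such $T$ of bounded norm. Let $\Sigma(A;T)$ be the sum on the left side of Theorem \ref{theorem:main}. Choose discs $\cD_j$ centered at $z_j^0$, of radius $C_FN^{-1/2}$, with $C_F$ so large that only $\lambda_j\in\cD_j$ contribute.

Fix a small $\delta\in(0,1/180]$, depending only on $m$, and set
\[
\eta_0=N^{-1-\delta},\qquad\eta_1=N^{-1-2\delta},\qquad\eta_2=N^{-1-15\delta}.
\]
Our substitutes for $N\|T_jy_j\|^2$ and for the eigenvalue counting measure are
\[
V_j(z)=N\eta_1^2\tr T_jH_z(\eta_1)T_j^*,\qquad
\rho_\eta(z)=\frac{\eta^2}{\pi}\tr H_z(\eta)\tilde H_z(\eta)=-\frac1\pi\tr GE_{12}GE_{21}\ge0,
\]
with $\tilde H$ in place of $H$ in $V_j$ when $j>m_R$. Define
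\[
\Phi(A;T)=\int_{\C^m}F\Big(\big(\sqrt N(z_j-z_j^0)\big)_j,\big(V_j(z_j)\big)_j\Big)\prod_{j=1}^m\rho_{\eta_2}(z_j)\,\dd^2z_j.
\]
This is a smooth function of $A$. For every real orthogonal matrix $O$ it satisfies
\begin{equation}\label{eq:covariance}
\Phi(OAO^\tp;T)=\Phi(A;TO).
\end{equation}
The theorem follows from three statements, in which $A$ is as in Theorem \ref{theorem:main}.

\begin{prop}[Rotation invariance]\label{prop:rot}
Uniformly over real orthogonal matrices $O$,
\[
\E\Phi(A;TO)-\E\Phi(A;T)\prec N^{-1/4}.
\]
\end{prop}

\begin{prop}[Regularization]\label{prop:smooth}
Each $\cD_j$ contains $O_\prec(1)$ eigenvalues, and
\[
\E|\Sigma(A;T)-\Phi(A;T)|\prec N^{-\delta}.
\]
\end{prop}

\begin{prop}[Near orthogonality]\label{prop:orth}
There is $c>0$ such that, with probability $1-O(N^{-c})$, every choice of eigenvalues $\lambda_j\in\cD_j$ satisfies
\[
|y_j^*y_k-\delta_{jk}|+|y_j^\tp y_k|\le N^{-c},\qquad 1\le j,k\le m.
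\]
\end{prop}
The separation of the points $z_j^0$ is used only in Proposition \ref{prop:orth}.

\section{Expansion in one entry}\label{sec:taylor}
The next lemma contains the first two orders of the cumulant expansion, and Lindeberg's principle for $O(N)$ entries.

\begin{lemma}\label{lemma:taylor}
Let $A$ be admissible. Let $f$ be a smooth function whose derivatives of order at most three are bounded by a power of $N$.

(a) If $\ell(a)$ is one of $a,\bar a,\operatorname{Re}a,\operatorname{Im}a$ and $n\in\{2,3\}$, then
\begin{align*}
\E\,\ell(A_{ij})f(A)={}&\sum_{k=1}^{n-1}\frac1{k!}\E\,\ell(\hat A_{ij})D^kf(A)[\hat A_{ij}\be_{ij},\dots,\hat A_{ij}\be_{ij}]\\
&+O\Big(\E\,(|A_{ij}|+N^{-1/2})^{n+1}\sup_t|\nabla_{ij}^nf(A^{ij,t})|\Big).
\end{align*}

(b) Let $A'$ be admissible with the same $\sigma$, and with the same entry laws as $A$ outside one row and one column. If $L\ge1$ and $\sup_t|\nabla_{ij}^3f(B^{ij,t})|\prec L$ for all admissible $B$ and all $i,j$, then $\E f(A)-\E f(A')\prec N^{-1/2}L$.
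\end{lemma}

\begin{proof}
(a) Write $a=A_{ij}$ and $\hat a=\hat A_{ij}$. Let $f_k$ be the $k$-th derivative of $f$ in this entry at $a=0$; it is independent of $(a,\hat a)$. Expand both sides to total degree $n$ in $(a,\hat a)$. The terms $\ell(a)f_0$ and $\ell(\hat a)f_2[\hat a,a]$ have mean zero. On each side there remains $\sum_{k=1}^{n-1}\E\,\ell(a)f_k[a,\dots,a]/k!$, and a Taylor remainder of the stated size.

(b) Replace the at most $2N$ entries one at a time. The real moments of order at most two agree, so each replacement costs $O_\prec(N^{-3/2}L)$.
\end{proof}

\section{Proof of Proposition \ref{prop:rot}}\label{sec:rot}
We first bound the derivatives of $\Phi$. For $k\le6$ and deterministic rank one matrices $R_1,\dots,R_k$ of norm one, every admissible $A$ satisfies
\begin{equation}\label{eq:Phider}
\sup_t\big|D^k\Phi(A^{ij,t};T)[R_1,\dots,R_k]\big|\prec L:=N^{C\delta},\qquad C=C(m).
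\end{equation}
Indeed, a derivative in a rank one direction replaces a factor $G$ by $-G(\bx\by^*+\by\bx^*)G$, with deterministic unit vectors $\bx,\by$. Also, $V_j$ is $N\eta_1$ times a sum of $d$ terms $\bx^*G\by$ with bounded $\bx,\by$. So Proposition \ref{prop:chain} bounds $k$ such derivatives of $V_j$ by $N^{2k\delta}$, and $k$ derivatives of $\rho_{\eta_2}$ by $N^{1+15(k+2)\delta}$. Since $\cD_j$ has area $O(N^{-1})$, \eqref{eq:Phider} follows. A further derivative in $T$, in a direction of norm one, only changes one of the bounded vectors, so it obeys the same bound. We choose $\delta$ so that $L\le N^{1/4}$.

\paragraph{Reduction to bounded rank.} Let $\mathcal V\subset\R^N$ be spanned by the real and imaginary parts of the rows of $T$. Take a subspace of dimension $4md+1$ that contains $\mathcal V$ and $O^\tp\mathcal V$. The restriction of $O^\tp$ to $\mathcal V$ extends to an isometry of this subspace with determinant one. Extend it by the identity and write it as $e^{-K}$, with $K$ real antisymmetric and $\|K\|_F=O(1)$. Then $TO=Te^K$. By Cauchy--Schwarz,
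\begin{equation}\label{eq:l1}
\sum_i\|K\be_i\|+\sum_i\|T\be_i\|=O(N^{1/2}).
\end{equation}
By \eqref{eq:covariance}, $\frac{\dd}{\dd s}\Phi(A;Te^{sK})=D\Phi(A;Te^{sK})[KA-AK]$. Since our estimates are uniform in $T$, it suffices to prove
\begin{equation}\label{eq:generator}
\E\,D\Phi(A;T)[KA-AK]\prec N^{-1/2}L.
\end{equation}

Write $KA-AK=\sum_{i,j}A_{ij}K^{ij}$, where $K^{ij}=(K\be_i)\be_j^\tp+\be_i(K\be_j)^\tp$. Apply Lemma \ref{lemma:taylor}(a) with $n=3$ to the real and imaginary parts of each $A_{ij}$. The left side of \eqref{eq:generator} becomes
\begin{equation}\label{eq:expansion}
\E\,D^2\Phi(A;T)[K\hat A-\hat AK,\hat A]+\frac12\sum_{i,j}\E\,D^3\Phi(A;T)[\hat A_{ij}K^{ij},\hat A_{ij}\be_{ij},\hat A_{ij}\be_{ij}],
\end{equation}
up to an error $\prec N^{-2}L\sum_{i,j}(\|K\be_i\|+\|K\be_j\|)=O(N^{-1/2}L)$. In the first term we used that distinct entries of $\hat A$ are independent and centered.

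\paragraph{The second order term.} The matrix $\hat A_s=e^{sK}\hat Ae^{-sK}$ has the same second moments as $\hat A$, because $e^{sK}$ is real orthogonal. So $\hat\E\,D^2\Phi(A;T)[\hat A_s,\hat A_s]$ does not depend on $s$. Differentiating at $s=0$ shows that the first term of \eqref{eq:expansion} is zero.

\paragraph{The third order term.} Fix $i$, a unit vector $x$ and $\zeta\in\C$ with $|\zeta|=1$. Put
\[
\Psi_j(A)=D^3\Phi(A;T)[\zeta x\be_j^\tp,\zeta\be_i\be_j^\tp,\zeta\be_i\be_j^\tp],\qquad J=I-2\be_j\be_j^\tp.
\]
Each of the three directions ends in $\be_j^\tp$, and $\be_j^\tp J=-\be_j^\tp$. Hence \eqref{eq:covariance} and the derivative bounds give
\begin{align*}
\Psi_j(JAJ)&=-D^3\Phi(A;TJ)[\zeta Jx\be_j^\tp,\zeta J\be_i\be_j^\tp,\zeta J\be_i\be_j^\tp]\\
&=-\Psi_j(A)+O_\prec\big(L(\|T\be_j\|+|x_j|+\delta_{ij})\big).
\end{align*}
On the other hand, $JAJ$ is admissible and differs from $A$ only in row and column $j$. By Lemma \ref{lemma:taylor}(b) and \eqref{eq:Phider},
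\[
\E\Psi_j(JAJ)=\E\Psi_j(A)+O_\prec(N^{-1/2}L).
\]
Comparing the two displays and using \eqref{eq:l1},
\[
\sum_j|\E\Psi_j(A)|\prec L\sum_j\big(N^{-1/2}+\|T\be_j\|+|x_j|+\delta_{ij}\big)=O(N^{1/2}L).
\]
We use this with $x$ parallel to $K\be_i$, and integrate over the common law of the $\hat A_{ij}$, with $\zeta$ their phase. The part $(K\be_i)\be_j^\tp$ of $K^{ij}$ then contributes to \eqref{eq:expansion} at most
\[
O_\prec\Big(N^{-3/2}\sum_i\|K\be_i\|\cdot N^{1/2}L\Big)=O_\prec(N^{-1/2}L).
\]
For the part $\be_i(K\be_j)^\tp$, all three directions begin with $\be_i$. We fix $j$, reflect $\be_i$ instead, and obtain the same bound. This proves \eqref{eq:generator}. \qed

\section{Proof of Proposition \ref{prop:smooth}}\label{sec:smooth}
We count the singular values below $\eta$ by means of
\[
h_z(\eta)=\eta^2\tr\tilde H_z(\eta)=\sum_k\frac{\eta^2}{(\xi_k^z)^2+\eta^2}.
\]
For $\eta=N^{-1-\kappa}$, Proposition \ref{prop:chain} gives $h_z(\eta)\prec1$ and $|\nabla_zh_z(\eta)|\prec N^{1/2+\kappa}$.

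\begin{lemma}\label{lemma:smallball}
Fix $0<\kappa\le1/12$ and $0<a<b$ with $a\le3/2$. Then $\pp\big(h_z(N^{-1-\kappa})\ge b\big)\prec N^{-2a\kappa}$.
\end{lemma}

\begin{proof}
Let $\eta=N^{-1-\kappa}$. The quantity $h=h_z(\eta)$ is the average of the nonnegative numbers $h_i=N\eta^2\tilde H_{ii}\prec1$. If $h\ge b$, then at least $bN/(2\max_ih_i)$ of them are at least $b/2$. So it suffices to bound $\pp(h\ge b,\ h_i\ge b/2)$ for each $i$.

By Proposition \ref{prop:chain}, the $k$-th derivatives of $h$ and $h_i$ in an entry are $O_\prec(N^{k\kappa})$. Apply Lemma \ref{lemma:taylor}(b) to a smooth cutoff of $(h,h_i)$. This gives
\[
\pp(h\ge b,\ h_i\ge b/2)\le\pp'(h\ge a,\ h_i\ge b/4)+O_\prec(N^{-1/2+3\kappa}),
\]
where under $\pp'$ row $i$ of $A$ is Gaussian with the same second moments. Note that $N^{-1/2+3\kappa}\le N^{-2a\kappa}$.

Let $r^*$ be row $i$ of $X$, and put $Q=\eta^2(X^*X-rr^*+\eta^2)^{-1}$. This matrix is independent of $r$, and it satisfies $0\le Q\le1$ and $\tr Q\ge h$. The Sherman--Morrison formula gives
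\[
\eta^2\tilde H_{ii}=1-r^*Hr=(1+\eta^{-2}r^*Qr)^{-1}.
\]
Thus $h_i\ge b/4$ forces $N^{1+2\kappa}r^*Qr\le4/b$. The real covariance matrix of $\sqrt NA_{ij}$ has eigenvalues $(1\pm|\sigma|)/2\ge\tau/2$. So under $\pp'$ we may write $\sqrt Nr$ as $\sqrt\tau\,\mathbf g$ plus an independent vector, with $\mathbf g$ standard complex Gaussian. A shift can only decrease the Gaussian integral over $\mathbf g$, and therefore
\[
\E'\big[\exp(-N^{1+2\kappa}r^*Qr)\,\big|\,Q\big]\le\det(1+\tau N^{2\kappa}Q)^{-1}\le(1+\tau N^{2\kappa})^{-\tr Q}.
\]
The last step uses $1+sq\ge(1+s)^q$ for $s\ge0$ and $q\in[0,1]$. Markov's inequality on the event $\tr Q\ge a$ finishes the proof.
\end{proof}

\paragraph{Replacing the eigenvectors.} Suppose that $\xi_2^z\le\eta_0/3$ at some $z\in\cD_j$. Then $h_z(\eta_0)\ge1.8$. Take a grid in $\cD_j$ of mesh $N^{-1/2-\delta-\varepsilon}$, which has $O(N^{2\delta+2\varepsilon})$ points. By the gradient bound, outside an event of probability $O(N^{-D})$ we have $h\ge1.7$ at a grid point. Lemma \ref{lemma:smallball} with $a=3/2$ and a union bound give
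\begin{equation}\label{eq:gap}
\pp\Big(\min_{z\in\cD_j}\xi_2^z\le\eta_0/3\Big)\prec N^{-\delta}.
\end{equation}
Outside this event, let $\lambda\in\cD_j$ be an eigenvalue with unit right eigenvector $u$. The spectral decomposition of $(A-\lambda)^*(A-\lambda)$ shows that
\[
0\le\eta_1^2H_\lambda(\eta_1)-uu^*\le10N^{-2\delta}\eta_0^2H_\lambda(\eta_0).
\]
The same holds for a left eigenvector and $\tilde H$. By Proposition \ref{prop:chain}, $N\eta_0^2\tr T_jH_z(\eta_0)T_j^*\prec1$ simultaneously in $z$, and likewise for $\tilde H$. Hence, outside the event in \eqref{eq:gap},
\begin{equation}\label{eq:V}
V_j(\lambda_j)=N\|T_jy_j\|^2+O_\prec(N^{-2\delta})\qquad\text{for all eigenvalues }\lambda_j\in\cD_j.
\end{equation}

\paragraph{Replacing the eigenvalues.} Let $\mu$ be the eigenvalue counting measure, so that $4\pi\mu=\Delta_z\log\det X^*X$. Differentiating twice gives $4\pi\rho_\eta=\Delta_z\log\det(X^*X+\eta^2)$. Let $\cD$ be the disc with the same center as $\cD_j$ and twice the radius. For any smooth $\varphi$ supported in $\cD$, random or not, integration by parts yields
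\begin{equation}\label{eq:girko}
\Big|\int\varphi\,\dd\mu-\int\varphi\rho_\eta\Big|\le\|\Delta\varphi\|_\infty\int_\cD\psi_\eta,\qquad\psi_\eta(z):=\sum_k\log\Big(1+\frac{\eta^2}{(\xi_k^z)^2}\Big).
\end{equation}
We claim that
\begin{equation}\label{eq:psi}
N\int_\cD\psi_{\eta_2}\le N\int_\cD\psi_{1/N}\prec1,\qquad N\,\E\int_\cD\psi_{\eta_2}\prec N^{-5\delta}.
\end{equation}
By Theorem 2.5 of Tao and Vu \cite{TV08}, for each $D$ there is $B$ such that
\begin{equation}\label{eq:TV}
\sup_{|z|\le1}\pp(\xi_1^z\le N^{-B})=O(N^{-D}).
\end{equation}
(Their hypothesis is that the entries are i.i.d.\ with a controlled second moment. It holds uniformly in $N$, because $\sqrt NA_{ij}$ has real covariance at least $\tau/2$ and a bounded fourth moment.) For $\eta\le1$ we have $0\le\psi_\eta(z)\le N\log(1+\|X\|^2)+2\sum_\lambda\log_+|z-\lambda|^{-1}$, so $\E\int_\cD\psi_\eta^2\le N^C$. By Cauchy--Schwarz and \eqref{eq:TV}, the set where $\xi_1^z\le N^{-B}$ contributes to $\E\int_\cD\psi_\eta$ less than any prescribed power of $N$, if $B$ is large. Off this set $\psi_\eta(z)\le C_Bh_z(\eta)\log N$, because $\log(1+x)\le\frac{x}{1+x}(1+\log(1+x))$.

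Since $h_z(1/N)\prec1$, this proves the first part of \eqref{eq:psi}. For the second, put $\eta'=N^{-1-15\delta/2}$. If $h_z(\eta')<1/2$, then $\xi_1^z>\eta'$, and so $h_z(\eta_2)\le2(\eta_2/\eta')^2h_z(\eta')\le N^{-15\delta}$. By Lemma \ref{lemma:smallball} with $a=1/3$, the opposite event has probability $\prec N^{-5\delta}$. Hence $\E h_z(\eta_2)\prec N^{-5\delta}$, and \eqref{eq:psi} follows.

Now take in \eqref{eq:girko} a bump function $0\le\varphi\le1$ that equals one on $\cD_j$ and has $\|\Delta\varphi\|_\infty=O(N)$. We have $\rho_{1/N}\prec N$ by Proposition \ref{prop:chain}. Using first $\eta=1/N$ and then $\eta=\eta_2$, we get
\begin{equation}\label{eq:mass}
\mu(\cD_j)\prec1,\qquad\int_{\cD_j}\rho_{\eta_2}\prec1.
\end{equation}
Finally, let $\varphi(z_1,\dots,z_m)$ be the factor $F(\cdots)$ in the definition of $\Phi$. By \eqref{eq:gap}, \eqref{eq:V} and \eqref{eq:mass},
\[
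\E\Big|\Sigma(A;T)-\int\varphi\,\dd\mu^{\otimes m}\Big|\prec N^{-\delta}.
\]
By \eqref{eq:G} and Proposition \ref{prop:chain}, $|\nabla_z^nV_j|\prec N^{n(1/2+2\delta)}$, so $\|\Delta_{z_j}\varphi\|_\infty\prec N^{1+4\delta}$. Replace $\mu$ by $\rho_{\eta_2}$ one variable at a time. Use \eqref{eq:girko} and \eqref{eq:psi} in that variable and \eqref{eq:mass} in the others. Each step has expected error $\prec N^{4\delta-5\delta}$, and after $m$ steps we reach $\Phi(A;T)$. \qed

\section{Proof of Theorem \ref{theorem:main}}\label{sec:main}
Propositions \ref{prop:rot} and \ref{prop:smooth} give
\[
\E\Sigma(A;T)=\E\Sigma(A;TO)+O_\prec(N^{-\delta})
\]
uniformly in $O$. We may therefore let $O$ be Haar distributed on the orthogonal group and independent of $A$. The sums in the theorem have $O_\prec(1)$ nonzero terms, so the exceptional event of Proposition \ref{prop:orth} contributes $O_\prec(N^{-c})$ to their expectations.

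Fix $A$ outside this event, and fix eigenvalues $\lambda_j\in\cD_j$. Let $Y$ be the real $N\times2m$ matrix with columns $\sqrt2\operatorname{Re}y_j$ and $\sqrt2\operatorname{Im}y_j$. By Proposition \ref{prop:orth}, $Y^\tp Y=I+O(N^{-c})$. If $\Gamma$ is a real standard Gaussian $N\times2m$ matrix, then $\Gamma(\Gamma^\tp\Gamma)^{-1/2}$ is a uniformly distributed orthonormal frame. Since $\|T\Gamma\|\prec1$,
\[
\sqrt N\,TOY\overset{d}{=}T\Gamma\,(\Gamma^\tp\Gamma/N)^{-1/2}(Y^\tp Y)^{1/2}=T\Gamma+O_\prec(N^{-c}+N^{-1/2}).
\]
Combining the columns in pairs, we have coupled $(\sqrt NT_jOy_j)_j$ with $(T_j\mathbf g_j)_j$ up to the same error. As $F$ is bounded and Lipschitz, summing over the eigenvalues and decreasing $c$ proves the theorem. \qed

\section{Green's function estimates}\label{sec:green}
It remains to prove Propositions \ref{prop:chain} and \ref{prop:orth}. In this section $A$ is admissible. Fix $0<\gamma<1/10$ and put
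\[
\eta_*=N^{-1+\gamma},\qquad\theta=N^{-\gamma/4}.
\]
Unless stated otherwise, $\eta\in[\eta_*,1]$. The scales of Section \ref{sec:reg} play no role here, and subscripts on $z$ and $\eta$ just label resolvents.

Let $\fm$ be the solution of $-\fm^{-1}=\ii\eta+\fm-|z|^2(\ii\eta+\fm)^{-1}$ on the positive imaginary axis. Set
\[
\fu=\frac{\fm}{\ii\eta+\fm}\in(0,1),\qquad M=-(Z+\ii\eta+\fm)^{-1}=\begin{pmatrix}\fm&-z\fu\\-\bar z\fu&\fm\end{pmatrix}.
\]
The equation for $\fm$ reads $|\ii\eta+\fm|^2+|z|^2=1/\fu$. It follows that
\begin{equation}\label{eq:M}
\|M\|\le1,\qquad|\ii\eta+\fm|^2\ge\tau/2,\qquad1-\fu=O(\eta).
\end{equation}

\begin{prop}[Local law]\label{prop:locallaw}
For $|z|\le1-\tau/2$, $\eta\in[\eta_*,1]$ and deterministic unit vectors $\bx,\by$,
\[
\bx^*(G-M)\by\prec(N\eta)^{-1/2},\qquad\tr(G-M)E_{ab}\prec\eta^{-1}.
\]
\end{prop}
This is the bulk local law for the Hermitization in Section 6 of \cite{AK21}, specialized to independent entries of equal variance. See also \cite{AEK18} for its entrywise form, and (3.6) of \cite{CES24} for the i.i.d.\ form used in \cite{DYYY}.

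\subsection{Products of resolvents}
By a \emph{resolvent} we now mean $G$, $G^*$, or the transpose of one of these. Write $|G|=(G^*G)^{1/2}$. The inequality $\int_\eta^\infty(x^2+s^2)^{-1}\dd s\ge(|x|+\eta)^{-1}$ gives
\begin{equation}\label{eq:abs}
|G_z(\eta)|\le\sqrt2\Big(1+\int_\eta^1\operatorname{Im}G_z(s)\,\frac{\dd s}s\Big).
\end{equation}
By the local law, $\bx^*|G|\bx\prec1$ and $\tr|G|\prec N$.

A \emph{link} is a triple $(G_1,B,G_2)$ of two resolvents and a matrix unit $B=E_{ab}$. Its \emph{weight} is
\[
w=\big\||G_1|^{1/2}B|G_2|^{1/2}\big\|_F.
\]
Each resolvent equals $|G|^{1/2}U|G|^{1/2}$ with $U$ unitary. Hence, for deterministic unit vectors $\bx,\by$,
\begin{equation}\label{eq:links}
\bx^*G_0B_1G_1\cdots B_nG_n\by\prec\prod w,\qquad|\tr G_1B_1\cdots G_nB_n|\le\prod w\quad(n\ge2).
\end{equation}
The products run over the $n$ links, which are read cyclically in the trace.

Deterministic bounds obtained from \eqref{eq:links} hold for $A^{ij,t}$ as well. Indeed, as long as the entries of $G$ are $O_\prec(N^{1/4})$, the resolvent expansion converges and gives
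\begin{equation}\label{eq:perturb}
G(A^{ij,t})=G+\sum_{\alpha,\beta\in\{i,N+j\}}c_{\alpha\beta}(t)\,G\be_\alpha\be_\beta^*G,\qquad\sup_t|c_{\alpha\beta}(t)|\prec N^{-1/2}.
\end{equation}
Inserting a correction term cuts a product into pieces of the first form in \eqref{eq:links}, with the same links in total.

Every link satisfies $w^2\le\|G_1\|\tr|G_2|\prec N/\eta_*$, that is, $w\prec\theta^2N$. Call a link \emph{regular} if
\begin{itemize}
\item[(i)] exactly one of its resolvents is transposed, or
\item[(ii)] its resolvents have the same $z$, and $B\in\{E_{12},E_{21}\}$.
\end{itemize}
For a $2N\times2N$ matrix $R$, let $[R]$ be the $2\times2$ matrix of the traces of its blocks, so that $[R]_{ab}=\tr RE_{ba}$.

\begin{lemma}\label{lemma:regular}
With $\Omega=N^{1/2+\gamma}$,
\begin{equation}\label{eq:hyp}
w\prec\Omega\quad\text{for all regular links},\qquad[G]_{12}+Nz\fu\prec\Omega.
\end{equation}
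\end{lemma}

\begin{proof}
We know \eqref{eq:hyp} for $\Omega=\theta^2N$. Assume it for some $\Omega\in[N^{1/2+\gamma},\theta^2N]$. We prove it with $\theta^{1/2}\Omega$ in place of $\Omega$, and a bounded number of such steps gives the lemma.

Let $G_k=G_{z_k}(\eta_k)$. Consider a product $R$ of $n$ resolvents and a scalar $S$ of one of the following forms:
\[
\begin{array}{llll}
\text{(a)}&n=1,&R=G,&S=[G]_{12}+Nz\fu;\\[2pt]
\text{(b)}&n=2,&R=G_1E_{12}G_2\ \text{ with }z_1=z_2,&S=[R]_{12};\\[2pt]
\text{(c)}&n=2,&R=G_1BG_2^\tp,&S=\text{any entry of }[R].
\end{array}
\]
In each case all $n$ links of the trace in $S$ are regular. It suffices to show that
\begin{equation}\label{eq:goal}
S\prec\theta\Omega^n.
\end{equation}
Indeed, up to adjoints and transposes, every regular link is the one in the product $R$ of (b) or (c). Insert \eqref{eq:abs} twice into $w^2$, and note that $\ii\operatorname{Im}G$ is the block diagonal part of $G$. The double integral has an integrand $-S$ of the form (b) or (c), and the other terms are $O_\prec(N)$. So \eqref{eq:goal} gives $w^2\prec N+\theta\Omega^2\le2\theta\Omega^2$.

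\emph{Step 1: an equation for $S$.} Let $\hat W$ be built from $\hat A$ as $W$ is from $A$, and define
\[
\underline{WR}=WR-\hat\E\big(\hat W\,DR[\hat A]\big).
\]
For a matrix $P$ independent of $\hat A$, direct computation gives
\[
N\hat\E\,\hat WP\hat W=\begin{pmatrix}[P]_{22}&\sigma(P^\tp)_{12}\\\bar\sigma(P^\tp)_{21}&[P]_{11}\end{pmatrix},\qquad
N\hat\E\,\hat WP\hat W^\tp=\begin{pmatrix}\sigma[P]_{22}&(P^\tp)_{12}\\(P^\tp)_{21}&\bar\sigma[P]_{11}\end{pmatrix},
\]
where $(P^\tp)_{ab}$ is a block of $P^\tp$. The off-diagonal blocks contribute to $[\underline{WR}]$ traces with $n+1$ links, divided by $N$. Each such trace contains both a transposed and an untransposed resolvent, so at least two of its links are of type (i). By \eqref{eq:links}, these contributions are $O_\prec(\theta^2\Omega^n)$.

Put $g=[G]_{11}/N=[G]_{22}/N$, and use $WG=I+(Z+\ii\eta)G$. For any matrix unit $B$ and any $z_1,z_2$ we obtain
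\begin{align}
[\underline{WG}]_{12}&=(\ii\eta+g)[G]_{12}+Nzg+O_\prec(\theta^2\Omega),\label{eq:a}\\
[\underline{WR}]_{12}&=(\ii\eta_1+g_1)[R]_{12}+\big(z_1+N^{-1}[G_2]_{12}\big)[R]_{22}+O_\prec(\theta^2\Omega^2),\label{eq:b}\\
[\underline{WR}]&=(Z_1+\ii\eta_1+g_1)[R]+N^{-1}\mathcal S([R])[G_2]^\tp+O_\prec(\theta^2\Omega^2).\label{eq:c}
\end{align}
Here $R=G_1BG_2$ in \eqref{eq:b}, $R=G_1BG_2^\tp$ in \eqref{eq:c}, and $\mathcal S(r)=\operatorname{diag}(\sigma r_{22},\bar\sigma r_{11})$. We absorbed the terms $B[G_2]$ and $B[G_2]^\tp$, which are $O_\prec(N)$, into the errors. We claim that
\begin{equation}\label{eq:S}
S=\tr\underline{WR}\,\Lambda+O_\prec(\theta\Omega^n)
\end{equation}
for a bounded deterministic $2\times2$ matrix $\Lambda$, which is a multiple of $E_{21}$ in cases (a) and (b). Recall that $N^{-1}[G]-M\prec(N\eta)^{-1}\le\theta$, and that $S\prec\Omega^n$ by \eqref{eq:hyp} and \eqref{eq:links}.

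In case (a), the main terms of \eqref{eq:a} equal $(\ii\eta+g)S+Nz(1-\fu)(g-\fm)$. The second summand is $O_\prec(1)$ by \eqref{eq:M}. Replace $g$ by $\fm$ in the first and divide by $\ii\eta+\fm$.

In case (b), the coefficient of $[R]_{22}$ in \eqref{eq:b} is $O_\prec(\eta_2+\Omega/N)$, by \eqref{eq:M} and \eqref{eq:hyp}. We have both $|[R]_{22}|\le\|G_2\|\tr|G_1|\prec N/\eta_2$ and $[R]_{22}\prec\Omega\cdot\theta^2N$. So this term is $O_\prec(N+\theta^2\Omega^2)$, and we conclude as in (a).

In case (c), replace $g_1$ by $\fm_1$ and $N^{-1}[G_2]$ by $M_2$ in \eqref{eq:c}, and multiply by $-M_1$. This gives
\[
[R]-M_1\mathcal S([R])M_2^\tp=-M_1[\underline{WR}]+O_\prec(\theta\Omega^2).
\]
The map $r\mapsto M_1\mathcal S(r)M_2^\tp$ has norm at most $|\sigma|\le1-\tau$, so we can solve for $[R]$. This proves \eqref{eq:S}.

\emph{Step 2: moments of $S$.} Fix an integer $p\ge1$. Put $P=R\Lambda$, $f=S^{p-1}\bar S^p$ and $Y=|S|+\theta\Omega^n$. Apply Lemma \ref{lemma:taylor}(a), with the second derivative in the remainder, to each term of
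\[
f\tr WP=\sum_{i,j}\big(A_{ij}P_{N+j,i}+\bar A_{ij}P_{i,N+j}\big)f.
\]
The first order terms in which the derivative falls on $P$ are the ones subtracted in $\underline{WR}$. Thus
\begin{equation}\label{eq:ibp}
\E\,f\tr\underline{WR}\,\Lambda=\E\,(\tr\hat WP)\,Df[\hat A]+\mathcal E,
\end{equation}
where $\mathcal E$ is the sum of the remainders.

We first bound $\mathcal E$. At $A^{ij,t}$, the entries of $P$ and their first two derivatives in $A_{ij}$ are $O_\prec(\Omega^{n-1})$, and the first two derivatives of $S$ are $O_\prec(\Omega^n)$. In particular $S(A^{ij,t})\prec|S|+N^{-1/2}\Omega^n\le Y$. Since $\Omega^n\le Y/\theta$ and $N^{1/2}\le\theta^4\Omega$,
\[
\mathcal E\prec N^2\cdot N^{-3/2}\,\Omega^{n-1}\theta^{-2}\,\E Y^{2p-1}\le\theta\Omega^n\,\E Y^{2p-1}.
\]

Next, $DS[\hat A]$ and its conjugate are sums of terms $-\tr\hat WQ$. Here $Q$ is a product of $n+1$ resolvents with $n$ regular links, which begins and ends with the same resolvent $G'$. (For a transposed factor, use $\tr\hat W^\tp Q=\tr\hat WQ^\tp$.) We have
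\[
N\hat\E\,\tr(\hat WP)\tr(\hat WQ)=\tr PE_{11}(Q+\sigma Q^\tp)E_{22}+\tr PE_{22}(Q+\bar\sigma Q^\tp)E_{11}.
\]
Each trace on the right has $2n-1$ regular links inherited from $R$ and $Q$, and two new links that join $R$ to $G'$ or its transpose. At least one new link is regular. In cases (a) and (b), the link containing $\Lambda$ is of type (ii), or the trace vanishes. In case (c), exactly one end of $R$ is transposed, so one new link is of type (i). Hence the covariance is $\prec N^{-1}\Omega^{2n}\cdot\theta^2N=(\theta\Omega^n)^2$. The first term on the right of \eqref{eq:ibp} is therefore $\prec(\theta\Omega^n)^2\,\E Y^{2p-2}\le\theta\Omega^n\,\E Y^{2p-1}$.

With \eqref{eq:S}, these bounds give $\E|S|^{2p}=\E Sf\prec\theta\Omega^n\,\E Y^{2p-1}$. So $\E Y^{2p}\prec\theta\Omega^n\,\E Y^{2p-1}$, and H\"older's inequality gives $\E Y^{2p}\prec(\theta\Omega^n)^{2p}$. As $p$ is arbitrary, \eqref{eq:goal} follows.
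\end{proof}

\subsection{Proof of Proposition \ref{prop:chain}}
For $\eta=N^{-1-\kappa}$ we have $|G_z(\eta)|\le N^{\kappa+\gamma}|G_z(\eta_*)|$. Since $\gamma$ is arbitrary, it follows that $\bx^*|G_z(\eta)|\bx\prec N^\kappa$. By Lemma \ref{lemma:regular}, it also follows that the links in the proposition have weight $O_\prec(N^{1/2+\kappa})$. The factorization used for \eqref{eq:links} now gives both bounds. They extend to $A^{ij,t}$ by \eqref{eq:perturb}, because each cut costs a factor $N^{-1/2+\kappa}\le1$. \qed

\subsection{Proof of Proposition \ref{prop:orth}}
Take $\gamma=\min(\epsilon,1)/15$ and $\eta=\eta_*$. Let $\by_j=(0,y_j)$ for a right eigenvector and $\by_j=(y_j,0)$ for a left one. This vector lies in the kernel of $W-Z$ at $z=\lambda_j$, so $\eta|G_{\lambda_j}(\eta)|\ge\by_j\by_j^*$. Hence $|y_j^\tp y_k|\le\eta w$, where $w$ is the weight of a link $(G_{\lambda_j},E_{ab},G_{\lambda_k}^\tp)$. Lemma \ref{lemma:regular} holds simultaneously in the spectral parameters, so
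\[
y_j^\tp y_k\prec N^{-1/2+2\gamma}.
\]

It remains to bound $y_j^*y_k$ for $j\ne k$. A left and a right eigenvector with different eigenvalues are orthogonal. Left eigenvectors of $A$ are right eigenvectors of the admissible matrix $A^*$. So we need only treat two right eigenvectors, for which
\[
|y_j^*y_k|^2\le\omega(\lambda_j,\lambda_k),\qquad\omega(z_1,z_2):=\eta^4\tr H_1H_2=-\eta^2[R]_{22},\qquad R=G_1E_{22}G_2.
\]
Here $H_k=H_{z_k}(\eta)$, and we also write $X_k=A-z_k$.

Fix $z_1\in\cD_j$ and $z_2\in\cD_k$, so that $|z_1-z_2|\ge\frac12N^{-1/2+\epsilon}$. We take the expectation of \eqref{eq:b} with $\Omega=N^{1/2+\gamma}$. By \eqref{eq:ibp} with $f=1$, the mean of the left side consists of remainders only, and it is $\prec N^{1/2}\cdot\theta^2N\le N^{3/2}$. On the right side, $[R]_{12}=\ii\eta\tr H_2X_1H_1$, and
\[
(\bar z_2-\bar z_1)\tr H_2X_1H_1=\tr H_2X_1^*X_1H_1-\tr H_2X_2^*X_1H_1\prec N/\eta.
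\]
The last bound holds because $\|X^*XH\|\le1$ and $\|XH\|_F^2\le\tr H\prec N/\eta$. Thus $[R]_{12}\prec N^{3/2}$. Finally, the coefficient of $[R]_{22}$ is $z_1-z_2+O_\prec(N^{-1/2+\gamma})$, and $[R]_{22}\prec(\theta^2N)^2=N^{2-\gamma}$. Altogether $(z_1-z_2)\,\E[R]_{22}\prec N^{3/2}$, which gives
\[
\E\,\omega(z_1,z_2)\prec N^{2\gamma-\epsilon}.
\]

A derivative in $z_1$ or $z_2$ adds a link of type (ii), so $|\nabla\omega|\prec\eta^2N^{2-\gamma}\Omega=N^{1/2+2\gamma}$. A grid of mesh $N^{-1/2-3\gamma}$ in $\cD_j\times\cD_k$ has $O(N^{12\gamma})$ points. Since $\omega\ge0$,
\[
\E\sup_{\cD_j\times\cD_k}\omega\prec N^{-\gamma}+N^{14\gamma-\epsilon}\le2N^{-\gamma}.
\]
Markov's inequality completes the proof. \qed

\end{document}
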